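# A SHORT PROOF OF THE FINITE-GAP CONSTRUCTION OF MINIMAL TORI IN THE FIVE-SPHERE.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharipov's theorem on complexly normal minimal surfaces in $S^5\subset\mathbb C^3$ is reproved. The surface is obtained by evaluating one scalar Baker–Akhiezer function at three points. A single residue identity is shown to give both the global existence of this function and the geometry of the surface.

## 1. Introduction.

Many classes of minimal surfaces are governed by soliton equations and can therefore be built from algebraic curves. For complexly normal (Legendrian) surfaces in the five-sphere the equation is Tzitzeica's:

$$u_{z\bar z}=e^{-2u}-e^{u}.\tag{1.1}$$

Sharipov [1] reduced the minimal tori of this class to (1.1) and constructed minimal immersions from finite-gap spectral data. (Formula (1.1) of [1] has the opposite sign, but the equation derived in its Section 3 is the one above.) His proof uses a vector Baker–Akhiezer function, its Lax equations and a generalized Wronskian, and takes the reality and smoothness of $u$ from [2]. Ma and Ma [3] developed the Prym theta function formulas. McIntosh [4] treated the construction through harmonic maps. Mironov [5] restated it with a scalar function, keeping the Wronskian.

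This paper gives a shorter proof of both results of [1], stated below as Theorems 1 and 2. The construction rests on one identity, (4.3), which expresses a scalar product in $\mathbb C^3$ through leading coefficients at two points of the spectral curve. Its left side is positive definite, which gives existence, smoothness and the absence of branch points. Its right side can be read off by inspection, which gives the geometry. No Wronskian, theta function or genericity assumption is needed, and the Lax equations come out as a consequence. Apart from elementary function theory, the only tool is the Riemann–Roch theorem.

The ingredients have precedents. The closest is Mironov's computation of scalar products by residues [6, 7], which follows Krichever [8]. It concerns different spectral data, taken in general position, and obtains minimality from a further computation of the Lagrangian angle. A positive Hermitian form given by a sum over a fibre occurs in McIntosh [9], and deducing regularity from positivity on real ovals is a familiar device of finite-gap theory (cf. [10]). The passage from an involution to a potential Schrödinger equation is due to Veselov and Novikov [11]. The frame calculation of Sections 2 and 3 is standard [3, 4]. What is offered here is the way these ideas are combined.

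## 2. Complexly normal surfaces in the sphere and their moving frame.

Put $\langle\mathbf A|\mathbf B\rangle=\sum\bar A_jB_j$ on $\mathbb C^3$, so that
$$\partial_z\langle\mathbf A|\mathbf B\rangle=\langle\mathbf A_{\bar z}|\mathbf B\rangle+\langle\mathbf A|\mathbf B_z\rangle .$$
Write a map of a surface into the sphere $S_R$ of radius $R$ as $\mathbf r=R\,\mathbf N$, and let $z=x+iy$ be a local coordinate.

**Definition.** An immersion $\mathbf r$ is *complexly normal* if its tangent vectors $\mathbf E_1=\mathbf r_x$ and $\mathbf E_2=\mathbf r_y$ are Hermitian orthogonal to $\mathbf N$.

The conditions on $\mathbf N$ are thus

$$\langle\mathbf N|\mathbf N\rangle=1,\qquad \langle\mathbf N|\mathbf N_z\rangle=\langle\mathbf N|\mathbf N_{\bar z}\rangle=0.\tag{2.1}$$

Differentiating them gives $|\mathbf N_z|^2=-\langle\mathbf N|\mathbf N_{z\bar z}\rangle=|\mathbf N_{\bar z}|^2$. Hence
$$|d\mathbf N|^2=2|\mathbf N_z|^2|dz|^2+2\operatorname{Re}\bigl(\langle\mathbf N_{\bar z}|\mathbf N_z\rangle\,dz^2\bigr).$$
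A map satisfying (2.1) is therefore a conformal immersion exactly when

$$\langle\mathbf N_{\bar z}|\mathbf N_z\rangle=0,\qquad |\mathbf N_z|^2=e^u>0.\tag{2.2}$$

In that case the metric is $2R^2e^u|dz|^2$, and $\mathbf N,\ e^{-u/2}\mathbf N_z,\ e^{-u/2}\mathbf N_{\bar z}$ is a unitary frame. The surface is minimal in $S_R$ exactly when its Laplace–Beltrami operator sends $\mathbf r$ to $-2R^{-2}\mathbf r$, that is, when

$$\mathbf N_{z\bar z}=-e^u\,\mathbf N.\tag{2.3}$$

## 3. Minimal tori and the Tzitzeica equation.

Assume (2.1)–(2.3) and put $Q=\langle\mathbf N_{\bar z}|\mathbf N_{zz}\rangle$. Differentiating (2.1) and (2.2) and using (2.3), we find
$$\langle\mathbf N|\mathbf N_{zz}\rangle=0,\qquad \langle\mathbf N_z|\mathbf N_{zz}\rangle=u_ze^u,$$
$$\langle\mathbf N|\mathbf N_{\bar z\bar z}\rangle=0,\qquad \langle\mathbf N_{\bar z}|\mathbf N_{\bar z\bar z}\rangle=u_{\bar z}e^u,\qquad \langle\mathbf N_z|\mathbf N_{\bar z\bar z}\rangle=-\bar Q .$$
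Expansion in the frame gives

$$\mathbf N_{zz}=u_z\mathbf N_z+Qe^{-u}\mathbf N_{\bar z},\qquad
\mathbf N_{\bar z\bar z}=u_{\bar z}\mathbf N_{\bar z}-\bar Qe^{-u}\mathbf N_z.\tag{3.1}$$

Compute $\mathbf N_{zz\bar z}$ once from (3.1) and once from (2.3). The coefficients of $\mathbf N_{\bar z}$ and $\mathbf N_z$ yield

$$Q_{\bar z}=0,\qquad u_{z\bar z}=|Q|^2e^{-2u}-e^u.\tag{3.2}$$

By (3.1), the second fundamental form in $S_R$ is $e^{-u}(Q\,\mathbf r_{\bar z}\,dz^2-\bar Q\,\mathbf r_z\,d\bar z^2)$. If $Q\equiv0$, the surface is totally geodesic. If $Q=ie^{i\vartheta}$, the components of this form are

$$\begin{aligned}
\mathrm{II}_{11}=-\mathrm{II}_{22}&=ie^{-u}(\cos\vartheta\,\mathbf E_1-\sin\vartheta\,\mathbf E_2),\\
\mathrm{II}_{12}&=-ie^{-u}(\sin\vartheta\,\mathbf E_1+\cos\vartheta\,\mathbf E_2).
\end{aligned}\tag{3.3}$$

Now let the surface be a torus, uniformized as $\mathbb C/\Lambda$. Then $Q$ is holomorphic and doubly periodic, so it is constant. Integrating the second equation (3.2) over the torus shows that $Q\ne0$. Since $Q\,dz^3$ is unchanged by a rescaling of $z$, we can arrange $|Q|=1$. This proves the first result.

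**Theorem 1.** *A complexly normal minimal torus in $S_R$ has a uniformizing coordinate $z$ in which its metric is $2R^2e^u|dz|^2$, where $u$ is a doubly periodic solution of (1.1). Its second fundamental form is (3.3) with constant $\vartheta$.*

## 4. Spectral data, a residue identity and the Baker–Akhiezer function.

We use the spectral data of [1]. Let $\Gamma$ be a compact Riemann surface of even genus $g$, carrying:

1. a meromorphic function $\lambda$ with divisor $3P_0-3P_\infty$;
2. a holomorphic involution $\sigma$ with $\lambda\circ\sigma=-\lambda$;
3. an antiholomorphic involution $\tau$ with $\lambda\circ\tau=1/\bar\lambda$, whose fixed curve $C$ divides $\Gamma$ into two domains $\Gamma_0\ni P_0$ and $\Gamma_\infty\ni P_\infty$.

Choose local parameters $k^{-1}$ at $P_\infty$ and $q^{-1}$ at $P_0$ with $k^3=\lambda$ and $q=\overline{k\circ\tau}$, so that $q^3=1/\lambda$. The involution $\sigma$ multiplies each of them by a constant whose cube is $-1$ and whose square is $1$. Thus $k\circ\sigma=-k$ and $q\circ\sigma=-q$.

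On $C$ we have $|\lambda|=1$. By the maximum principle, $|\lambda|<1$ in $\Gamma_0$ and $|\lambda|>1$ in $\Gamma_\infty$, so $C=\{|\lambda|=1\}$. As $C$ is a smooth curve, it contains no branch point of $\lambda$. Every $\lambda_0$ with $|\lambda_0|=1$ therefore has three distinct preimages $P_1,P_2,P_3$, all fixed by $\tau$.

**Definition.** An effective divisor $D$ of degree $g$ is *admissible* if $\tau D=\sigma D$ and there is a differential $\omega$ with

$$(\omega)=D+\tau D-P_0-P_\infty,\qquad \operatorname{Res}_{P_0}\omega=i,\qquad \operatorname{Res}_{P_\infty}\omega=-i,\tag{4.1}$$

which is nonnegative along $C$, oriented as $\partial\Gamma_\infty$.

These are the divisors used in [1]. By (4.1) they avoid $P_0$ and $P_\infty$, but we allow them to meet $C$. Since $i\,d\lambda/\lambda$ is positive along $\partial\Gamma_\infty$, the sign condition says that
$$W=\frac{i\,d\lambda}{\lambda\,\omega}$$
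is positive on $C$ away from its poles.

Admissible divisors always exist (cf. [4]). Take $\omega=i\,d\lambda/(3\lambda)$. Its $2g$ zeros avoid $C$ and are permuted by $\sigma$ and $\tau$, and $\sigma$ fixes none of them. Those in $\Gamma_0$ thus form a divisor $E+\sigma E$ of degree $g$. The involutions commute, because $k\circ\sigma\tau=-\bar q=k\circ\tau\sigma$ near $P_0$. Hence $D=E+\sigma\tau E$ is admissible.

**The identity.** Fix an admissible $D$. For $z\in\mathbb C$, let $B_z$ be the space of meromorphic functions $\varphi$ on $\Gamma\setminus\{P_0,P_\infty\}$, with poles bounded by $D$, such that $e^{-ikz}\varphi$ is meromorphic at $P_\infty$ and $e^{-iq\bar z}\varphi$ is meromorphic at $P_0$. We write $\varphi\simeq(ak^m,\,cq^n)$ if
$$\varphi=e^{ikz}\bigl(ak^m+O(k^{m-1})\bigr)\ \text{ at }P_\infty,\qquad
\varphi=e^{iq\bar z}\bigl(cq^n+O(q^{n-1})\bigr)\ \text{ at }P_0,$$
where $a$ and $c$ may vanish. The function $\varphi^*(P)=\overline{\varphi(\tau P)}$ then has poles bounded by $\tau D$, and

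$$\varphi^*=e^{-ikz}(\bar c\,k^n+\dots)\ \text{ at }P_\infty,\qquad
\varphi^*=e^{-iq\bar z}(\bar a\,q^m+\dots)\ \text{ at }P_0.\tag{4.2}$$

Consequently, for $\chi,\varphi\in B_z$ the product $h=\chi^*\varphi$ is meromorphic on $\Gamma$, and $h\,\omega$ has no poles outside $P_0$ and $P_\infty$.

For $|\lambda_0|=1$ define
$$[\varphi]=\Bigl(\frac{\varphi}{\sqrt W}(P_1),\ \frac{\varphi}{\sqrt W}(P_2),\ \frac{\varphi}{\sqrt W}(P_3)\Bigr)\in\mathbb C^3 .$$
Here $1/\sqrt W$ is a fixed holomorphic square root of $1/W$ near $P_j$, real on $C$. It exists because $1/W$ is holomorphic near $P_j$ and nonnegative on $C$. If $P_j$ has multiplicity $m$ in $D$, then $1/W$ vanishes there to order $2m$, so $[\varphi]$ is always finite.

Suppose that $h=\chi^*\varphi$ is finite at $P_0$ and that $h/\lambda$ is finite at $P_\infty$. The differential
$$\frac{\lambda_0}{\lambda-\lambda_0}\,h\,\omega$$
has at most simple poles. Its residues are $i\,(h/W)(P_j)$ at $P_j$, $\ -i\,h(P_0)$ at $P_0$, and $-i\lambda_0\,(h/\lambda)(P_\infty)$ at $P_\infty$. They sum to zero. Since $\chi^*=\bar\chi$ on $C$, we obtain

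$$\boxed{\ \bigl\langle[\chi]\,\big|\,[\varphi]\bigr\rangle=h(P_0)+\lambda_0\,\frac h\lambda(P_\infty),\qquad h=\chi^*\varphi.\ }\tag{4.3}$$

Take $\chi=\varphi$ and suppose that $\varphi^*\varphi$ is finite at both marked points. Then $|[\varphi]|^2=(\varphi^*\varphi)(P_0)$ for *every* $\lambda_0$ on the unit circle. If this number is zero, then $\varphi$ vanishes along $C$, hence identically. So in this case

$$(\varphi^*\varphi)(P_0)>0\quad\text{unless }\varphi\equiv0.\tag{4.4}$$

In particular, by (4.2),

$$\varphi\simeq(a,c),\quad \varphi\not\equiv0\quad\Longrightarrow\quad \bar a\,c>0.\tag{4.5}$$

A function $\varphi\simeq(a,c)$ in $B_z$ is therefore determined by $a$.

**Existence for all $z$.** We use the Riemann–Roch theorem in the following form [12, Theorem C.1.10]. Let $L$ be a holomorphic line bundle of degree $d$ on $\Gamma$, and let $\alpha$ be a smooth $(0,1)$-form. Then $\bar\partial+\alpha$, acting from the Sobolev space $L^4_1(L)$ to $L^4(\Lambda^{0,1}\otimes L)$, is Fredholm of complex index $d+1-g$.

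Multiply $k$ and $q$ by cutoff functions equal to $1$ near $P_\infty$ and $P_0$, with small disjoint supports. Call the results $\tilde k$ and $\tilde q$, and put $\beta=iz\tilde k+i\bar z\tilde q$. The form $\bar\partial\beta$ vanishes near the marked points and so is smooth on $\Gamma$. The substitution $\varphi=e^\beta s$ identifies the functions $\varphi\simeq(a,c)$ in $B_z$ with the kernel of $\bar\partial+\bar\partial\beta$ on $\mathcal O(D)$, and $a=s(P_\infty)$. This operator has index $1$. Since $L^4_1\subset C^0$, the operator
$$s\longmapsto\bigl(\bar\partial s+s\,\bar\partial\beta,\ s(P_\infty)\bigr)$$
is Fredholm of index $0$. It is injective by (4.5), hence invertible.

This operator depends affinely on $x$ and $y$, so its inverse is real-analytic in them. The preimage of $(0,1)$ gives, for every $z$, a unique $\psi\simeq(1,c)$ in $B_z$, depending real-analytically on $x,y$. By Cauchy's formula, the derivatives of $\psi$ in $z$ and $\bar z$ lie in $B_z$, and its expansions may be differentiated term by term.

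It remains to find $c$. Since $\sigma\tau D=D$ and $\sigma$ reverses $k$ and $q$, (4.2) shows that $\psi^*\circ\sigma$ lies in $B_z$ and that $\psi^*\circ\sigma\simeq(\bar c,1)$. By uniqueness it equals $\bar c\,\psi$, so $|c|^2=1$. But $c>0$ by (4.5), so $c=1$. Thus the Baker–Akhiezer function has the expansions

$$\psi=e^{ikz}\bigl(1+\xi k^{-1}+\dots\bigr)\ \text{ at }P_\infty,\qquad
\psi=e^{iq\bar z}\bigl(1+\eta q^{-1}+\dots\bigr)\ \text{ at }P_0.\tag{4.6}$$

## 5. Finite-gap immersions and their periods.

Put $\mathbf N=[\psi]$, so that $\mathbf N_z=[\psi_z]$, and likewise for the other derivatives. Differentiating (4.6) gives

$$\begin{aligned}
\psi_z&\simeq(ik,\ \eta_zq^{-1}), &\qquad \psi_{\bar z}&\simeq(\xi_{\bar z}k^{-1},\ iq),\\
\psi_{zz}&\simeq(-k^2,\ \eta_{zz}q^{-1}), &\qquad \psi_{z\bar z}&\simeq(i\xi_{\bar z},\ i\eta_z).
\end{aligned}\tag{5.1}$$

All the scalar products we need now follow from (4.2) and (4.3).

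| $\chi$ | $\varphi$ | $\chi^*\varphi$ at $P_0$ | $\chi^*\varphi$ at $P_\infty$ | $\langle[\chi]\mid[\varphi]\rangle$ |
|---|---|---|---|---|
| $\psi$ | $\psi$ | $1+O(q^{-1})$ | $O(1)$ | $1$ |
| $\psi$ | $\psi_z$ | $O(q^{-1})$ | $O(k)$ | $0$ |
| $\psi_{\bar z}$ | $\psi$ | $O(q^{-1})$ | $O(k)$ | $0$ |
| $\psi_{\bar z}$ | $\psi_z$ | $O(q^{-2})$ | $O(k^2)$ | $0$ |
| $\psi_z$ | $\psi_z$ | $-i\eta_z+O(q^{-1})$ | $O(1)$ | $-i\eta_z$ |
| $\psi_{\bar z}$ | $\psi_{zz}$ | $O(q^{-2})$ | $ik^3+O(k^2)$ | $i\lambda_0$ |

The first three rows are (2.1). The function $\psi_z$ is not identically zero, since its leading term at $P_\infty$ is $ik$. So (4.4) gives $-i\eta_z>0$, and we define $u$ by $e^u=-i\eta_z$. The fourth and fifth rows are then (2.2).

By (5.1) and (4.5), $\psi_{z\bar z}-i\xi_{\bar z}\psi$ vanishes identically. Its leading coefficient at $P_0$ shows that $i\xi_{\bar z}=i\eta_z=-e^u$. Hence $\psi_{z\bar z}=-e^u\psi$, which gives (2.3). Finally, the last row says that $Q=i\lambda_0$, so (3.2) becomes (1.1). We have proved the main result.

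**Theorem 2.** *Let $(\Gamma,\lambda,\sigma,\tau)$ be as in Section 4, let $D$ be any admissible divisor, and let $\lambda_0=e^{i\vartheta}$. The function $\psi$ with expansions (4.6) exists and is unique for every $z\in\mathbb C$. The function $u=\log(-i\eta_z)$ is a real-analytic real solution of (1.1) on the whole plane. The map*
$$\mathbf r=R\,\Bigl(\frac{\psi}{\sqrt W}(P_1),\ \frac{\psi}{\sqrt W}(P_2),\ \frac{\psi}{\sqrt W}(P_3)\Bigr)$$
*is a complexly normal minimal immersion of the plane into $S_R$, with metric $2R^2e^u|dz|^2$ and second fundamental form (3.3).*

This is the surface constructed in [1]. Indeed, by (5.1) the functions
$$\psi_1=-ie^{-u}\psi_{\bar z},\qquad \psi_2=-i\lambda^{-1}\psi_z,\qquad \psi_3=\lambda^{-1}\psi$$
have the asymptotics that define the vector Baker–Akhiezer function there, with the same $u$. The matrix $U$ of [1] has columns
$$-ie^{-u/2}\mathbf N_{\bar z},\qquad -i\lambda_0^{-1}e^{-u/2}\mathbf N_z,\qquad \lambda_0^{-1}\mathbf N .$$
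It is therefore unitary, and the two immersions differ by the constant phase $\lambda_0^{-1}$. Moreover, $\psi$ satisfies (2.3) and (3.1), with $Q$ replaced by $i\lambda$ and $\bar Q$ by $-i/\lambda$, along $C$ and hence on all of $\Gamma$. Written in terms of $\psi_1,\psi_2,\psi_3$, these are the Lax equations of [1].

We finish with the rationality condition for tori, which [1] mentions without writing it out. For $\gamma\in\mathbb C$, let $dp_\gamma$ be the unique differential of the second kind with real periods whose only singular parts are $\gamma\,dk$ at $P_\infty$ and $\bar\gamma\,dq$ at $P_0$. Normalize its multivalued integral so that one branch is $p_\gamma=\gamma k+O(k^{-1})$ near $P_\infty$.

Suppose that all values of $p_\gamma$ at $P_1,P_2,P_3$ lie in $2\pi\mathbb Z$. Then so do its periods, and $e^{ip_\gamma}$ is single-valued. The function $e^{ip_\gamma}\psi(z)$ lies in $B_{z+\gamma}$, has no pole at either marked point once the exponential factors are removed, and has leading coefficient $1$ at $P_\infty$. By uniqueness it equals $\psi(z+\gamma)$. Since $e^{ip_\gamma(P_j)}=1$, we get $\mathbf r(z+\gamma)=\mathbf r(z)$.

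Now $p_{n\gamma}=np_\gamma$ and the group of periods is finitely generated, so denominators can be cleared. Hence *if all values of $p_\gamma/2\pi$ at $P_1,P_2,P_3$ are rational for two $\mathbb R$-independent numbers $\gamma$, the immersion of Theorem 2 descends to a compact minimal torus, for every admissible $D$.*

For $g=0$ we have $\psi=e^{i(kz+\bar z/k)}$ and $W=3$. The three values $p_\gamma(P_j)=2\operatorname{Re}(\gamma\,k(P_j))$ sum to zero, so the condition holds on a lattice and gives the flat torus. That tori occur in every even genus is a separate theorem of Carberry and McIntosh [13], which is neither claimed in [1] nor used here.
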